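\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Nash}{\mathrm{N}}
\newcommand{\BNE}{\mathrm{BNE}}

\begin{document}
\title{A short proof of the paradox of monotone structural QRE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Velez and Brown's paradox of monotone structural Quantal Response Equilibrium, in its strong form, follows from adding up probabilities in two lists of disjoint events.
\end{abstract}

\section{Introduction}

In the structural Quantal Response Equilibrium (sQRE) of \citet{MP95}, each agent adds a private random perturbation to the expected payoff of each action and then chooses the best one. With unrestricted perturbations, this theory fits any behavior in a given game \citep{HHK08}. \citet{GHP05} suggested restricting it by \emph{payoff monotonicity}: an agent's frequencies of play should rank her actions as her expected payoffs do. They asked whether, in a fixed game, the restricted theory explains as much as their reduced form alternative, regular QRE.

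\citet{VB19} answered in the negative. Once some agent has three or more actions, the sQRE models that produce only payoff monotone behavior cannot produce all of it (Theorem~\ref{thm:paradox}). They even miss an entire neighborhood of a Nash equilibrium that is a limit of such behavior (Theorem~\ref{thm:ball}). The result was later incorporated into a revision of \citet{VB18}, where it is stated for monotone randomly disturbed payoff models.

The proof in \citet{VB19} is the simplest earlier one known to us. It uses Brouwer's theorem to pass from equilibria to quantal response functions. It then cuts the set of perturbations at which an action is chosen into pieces, according to which coordinate of the perturbation is largest. Two identities between the measures of such pieces, joined by a sequence of inclusions, bound the probability of the action.

This note proves both theorems at full strength from a single observation. If two decision problems have the same payoff difference between actions $k$ and $l$, then no perturbation selects $k$ in one and $l$ in the other. We exhibit two lists of events that are disjoint for this reason. The probabilities in each list sum to at most one, and a linear combination of the two inequalities is the required bound. No event is subdivided and no fixed point theorem is needed.

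The form of the game, the bound, and the choice of three auxiliary payoff vectors are taken from \citet{VB19}. The first of our two inequalities is also implicit in their inclusions. Bounding a sum of choice probabilities by the number of choices that can occur together is a classical device in random utility theory \citep{BM60,MR90}. Our contribution is to show that two such bounds replace the whole analysis of the pieces.

Sec.~\ref{sec:def} fixes notation. Sec.~\ref{sec:results} states the results and works out the case of three actions. Sec.~\ref{sec:disc} comments on the argument and extends it to the models of \citet{H73}. The Appendix contains the proofs.

\section{Definitions}\label{sec:def}

\subsection{Consistency and specification}

An \emph{observation} consists of a payoff profile and a strategy profile. Each model generates a set of observations. Given a set of observations $\mathbb{P}$, a family of models is \emph{consistent} with $\mathbb{P}$ if everything its members generate lies in $\mathbb{P}$. It is \emph{well-specified} for $\mathbb{P}$ if each element of $\mathbb{P}$ is generated by some member.

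\subsection{Games and Nash equilibrium}

The set of agents $N\equiv\{1,\dots,n\}$ and their finite action sets $A_1,\dots,A_n$ are fixed, and $A\equiv A_1\times\dots\times A_n$. As in \citet{VB19}, at least two agents have more than one action. A payoff profile $u\in\R^{N\times A}$ defines a game $\Gamma(u)$, whose set of Nash equilibria is $\Nash(\Gamma(u))$. For a profile of mixed strategies $\sigma$, we write $U_{u_i}(\sigma_{-i},\cdot)\in\R^{A_i}$ for the vector of expected payoffs of agent~$i$'s actions.

\subsection{Structural QRE}

For a payoff vector $w\in\R^{A_i}$ and an action $k\in A_i$, the set of perturbations that \emph{select $k$ at $w$} is
\[E_k(w)\equiv\{x\in\R^{A_i}: w_k+x_k>w_l+x_l\text{ for each }l\neq k\}.\]
Given an absolutely continuous probability measure $\nu$ on $\R^{A_i}$, let $Q^\nu_k(w)\equiv\nu(E_k(w))$. Hyperplanes are $\nu$-null, so $Q^\nu(w)\equiv(Q^\nu_k(w))_{k\in A_i}$ is a probability vector.

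Let $\Bcal$ be the set of profiles $\mu\equiv(\mu_i)_{i\in N}$ of such measures. The equilibria of $\Gamma(u)$ perturbed by $\mu$, denoted by $\BNE(\Gamma(u),\mu)$, are the profiles $\sigma$ with
\[\sigma_i=Q^{\mu_i}\big(U_{u_i}(\sigma_{-i},\cdot)\big)\quad\text{for each }i\in N.\]
The \emph{sQRE model} $\mu$ generates the observations $(u,\sigma)$ with $\sigma\in\BNE(\Gamma(u),\mu)$.

\section{Results}\label{sec:results}

\begin{definition}
An observation $(u,\sigma)$ is \emph{payoff monotone} if for each $i\in N$ and all $k,l\in A_i$, we have $\sigma_i(k)\geq\sigma_i(l)$ exactly when $U_{u_i}(\sigma_{-i},k)\geq U_{u_i}(\sigma_{-i},l)$. Let $\M$ be the set of these observations. Let $\Mcal$ be the set of $\mu\in\Bcal$ that generate only observations in $\M$.
\end{definition}

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
&\multicolumn{5}{c}{Action of agent 1}\\
Action of agent 2&$1$&$2$&$\cdots$&$K-1$&$K$\\
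\midrule
$b$&$0$&$0$&$\cdots$&$0$&$0$\\
any other&$-1$&$0$&$\cdots$&$0$&$1$\\
\bottomrule
\end{tabular}
\caption{Payoffs of agent~1, who has $K\geq3$ actions. Agent~2 receives $1$ from $b$ and $0$ from any other action. All remaining agents always receive $0$.}\label{tab:game}
\end{table}

\begin{example}\label{ex:three}
Take the game in Table~\ref{tab:game} with two agents, $K=3$, and $A_2=\{b,b'\}$. Agent~1's expected payoffs are $(-t,0,t)$, where $t\equiv\sigma_2(b')$. Let her play $(1/8,\,3/8,\,1/2)$. The resulting profile is payoff monotone when $0<t<1/2$, and it is a Nash equilibrium when $t=0$. We will see that no $\mu\in\Mcal$ gives her second action a probability above $1/3$. \qed
\end{example}

The two theorems below are Theorems~1 and~2 of \citet{VB19}. The second implies the first.

\begin{theorem}\label{thm:paradox}
If some agent has three or more actions, then every family of sQRE models that is consistent with $\M$ fails to be well-specified for $\M$.
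\end{theorem}

\begin{theorem}\label{thm:ball}
If some agent has three or more actions, then there exist $u\in\R^{N\times A}$, $\sigma^*\in\Nash(\Gamma(u))$, and $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item $\sigma^*$ is a limit of profiles $\sigma$ with $(u,\sigma)\in\M$.
\item For each $\mu\in\Mcal$, no $\sigma\in\BNE(\Gamma(u),\mu)$ satisfies $\|\sigma-\sigma^*\|<\varepsilon$.
\end{enumerate}
\end{theorem}

We need only one consequence of monotonicity.

\begin{definition}
A measure $\nu$ \emph{respects ties} if $Q^\nu_k(w)=Q^\nu_l(w)$ whenever $w_k=w_l$.
\end{definition}

\begin{lemma}\label{lem:ties}
If $\mu\in\Mcal$, then $\mu_1$ respects ties.
\end{lemma}

The whole idea of the proof can be seen with three actions.

\medskip
\noindent\textbf{Example~\ref{ex:three} (continuation).} Let $\mu\in\Mcal$ and $Q\equiv Q^{\mu_1}$. Put $p\equiv(-t,0,0)$, $q\equiv(0,0,t)$, and $v\equiv(-t,0,t)$. No perturbation selects action~1 at $q$ and action~2 at $0$, because these actions have the same payoff difference in both vectors. For the same reason, any two of the events counted in either line below are disjoint:
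\begin{align*}
Q_1(q)+Q_2(0)+Q_3(p)&\leq1,\\
Q_1(p)+Q_2(v)+Q_3(q)&\leq1.
\end{align*}
Twice the first line plus the second is
\[\big[2Q_1(q)+Q_3(q)\big]+\big[Q_1(p)+2Q_3(p)\big]+2Q_2(0)+Q_2(v)\leq3.\]
Since ties are respected, each bracket equals $1$ and $Q_2(0)=1/3$. Hence $Q_2(v)\leq1/3$. \qed

\medskip
With more actions, one simply repeats the middle term of each line.

\begin{proposition}\label{prop:bound}
Let $K\geq3$, and let $\nu$ be an absolutely continuous probability measure on $\R^K$ that respects ties. Then $Q^\nu_2(-t,0,\dots,0,t)\leq1/K$ for each $t\geq0$.
\end{proposition}

Theorem~\ref{thm:ball} follows because the game in Table~\ref{tab:game} has a Nash equilibrium that is a limit of payoff monotone profiles and gives action~2 a probability above $1/K$.

\section{Discussion}\label{sec:disc}

Proposition~1 of \citet{VB19} concerns payoff vectors that, up to an additive constant, have the form $(-t,0,\dots,0,s)$ with $s>t>0$. It follows at once from Proposition~\ref{prop:bound}: raising the last payoff only shrinks $E_2$, and the middle actions are equally likely. Thus the argument also covers the game used in that paper.

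In the randomly disturbed payoff models of \citet{H73}, agent~$i$'s perturbation depends on the whole action profile. That is, $\mu_i$ is an absolutely continuous probability measure on $\R^A$, and her payoff is $u_i(a)+x_i(a)$. \citet[Sec.~4]{VB19} extend their conclusion to these models when best responses are assumed to be monotone. They ask whether it is enough that equilibria be monotone. It is enough, as one sees by combining Proposition~\ref{prop:bound} with a theorem of \citet{NT13}. This extension plays no role in the proofs of Theorems~\ref{thm:paradox} and~\ref{thm:ball}.

\begin{proposition}\label{prop:harsanyi}
Theorems~\ref{thm:paradox} and~\ref{thm:ball} remain true with randomly disturbed payoff models in place of sQRE models.
\end{proposition}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
Given $w\in\R^{A_1}$, let $u_1(a)\equiv w_{a_1}$ and $u_j\equiv0$ for $j\neq1$. No agent's payoff depends on what the others do, so $(Q^{\mu_1}(w),Q^{\mu_2}(0),\dots,Q^{\mu_n}(0))\in\BNE(\Gamma(u),\mu)$. This profile is payoff monotone because $\mu\in\Mcal$. Hence $w_k=w_l$ implies $Q^{\mu_1}_k(w)=Q^{\mu_1}_l(w)$.
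\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Write $Q\equiv Q^\nu$, $p\equiv(-t,0,\dots,0)$, $q\equiv(0,\dots,0,t)$, and $v\equiv p+q$. For $k\neq l$, the sets $E_k(w)$ and $E_l(w')$ are disjoint if $w_l-w_k=w'_l-w'_k$, since $x_k-x_l$ exceeds this number on the first set and falls short of it on the second. Consequently, each of the lists
\begin{gather*}
E_1(q),\ E_2(0),\ \dots,\ E_{K-1}(0),\ E_K(p),\\
E_1(p),\ E_2(v),\ \dots,\ E_{K-1}(v),\ E_K(q)
\end{gather*}
consists of pairwise disjoint sets. Indeed, for $1<m<K$ and $(k,l)=(1,m),\,(m,K),\,(1,K)$, the common difference is $0,0,t$ in the first list and $t,t,t$ in the second. Two middle sets in the same list share their payoff vector.

Since $\nu$ respects ties, $Q(0)$ is uniform and $Q_2(v)=\dots=Q_{K-1}(v)$. The two lists therefore give
\begin{gather}
Q_1(q)+Q_K(p)\leq 2/K,\label{eq:first}\\
Q_1(p)+(K-2)Q_2(v)+Q_K(q)\leq1.\label{eq:second}
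\end{gather}
The ties in $p$ and $q$ give $Q_1(p)=1-(K-1)Q_K(p)$ and $Q_K(q)=1-(K-1)Q_1(q)$. Substituting these in \eqref{eq:second} and then using \eqref{eq:first},
\[(K-2)Q_2(v)\leq(K-1)\big[Q_1(q)+Q_K(p)\big]-1\leq\frac{K-2}{K}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Label agents and actions so that $A_1=\{1,\dots,K\}$ with $K\geq3$, and $|A_2|\geq2$. Fix $b\in A_2$ and let $u$ be given by Table~\ref{tab:game}. At any profile $\sigma$, agent~1's expected payoffs are $(-t,0,\dots,0,t)$ with $t=1-\sigma_2(b)$. Define $\sigma^*$ by letting agent~2 play $b$, agents $j>2$ randomize uniformly, and agent~1 play
\[\sigma^*_1\equiv\frac{(1,3,\dots,3,4)}{3K-1}.\]
Agent~2 plays a dominant action and everyone else is indifferent, so $\sigma^*\in\Nash(\Gamma(u))$.

For $0<\eta<1$, change $\sigma^*$ by having agent~2 play $b$ with probability $1-\eta$ and randomize uniformly over $A_2$ otherwise. Then $t>0$, so every agent's probabilities are ordered as her expected payoffs are. Letting $\eta\to0$ proves statement~1.

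If $\mu\in\Mcal$ and $\sigma\in\BNE(\Gamma(u),\mu)$, then $\sigma_1(2)\leq1/K$ by Lemma~\ref{lem:ties} and Proposition~\ref{prop:bound}. But $\sigma_1^*(2)=3/(3K-1)>1/K$, and this strict inequality persists on a ball around $\sigma^*$. This proves statement~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paradox}]
A family consistent with $\M$ is a subset of $\Mcal$. The ball in Theorem~\ref{thm:ball} contains a profile $\sigma$ with $(u,\sigma)\in\M$, and no member of $\Mcal$ generates $(u,\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harsanyi}]
We use the following theorem of \citet{NT13}: if $\nu$ is an absolutely continuous probability measure on $\R^J$, then each probability vector in $\R^J$ with positive entries equals $Q^\nu(w)$ for some $w\in\R^J$.

Let $\mu$ be a randomly disturbed payoff model whose equilibria are payoff monotone in every game. Let $\nu_i[\sigma_{-i}]$ be the law under $\mu_i$ of the vector
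\[\Big(\sum_{a_{-i}}\sigma_{-i}(a_{-i})\,x_i(a_{-i},k)\Big)_{k\in A_i}.\]
This law is absolutely continuous, because the vector is a surjective linear function of $x_i$. The equilibria of $\Gamma(u)$ perturbed by $\mu$ are the solutions of $\sigma_i=Q^{\nu_i[\sigma_{-i}]}(U_{u_i}(\sigma_{-i},\cdot))$, $i\in N$. It suffices to show that each $\nu_1[\sigma_{-1}]$ respects ties. That fact then replaces Lemma~\ref{lem:ties} in the two preceding proofs.

Fix $w\in\R^{A_1}$ with $w_k=w_l$, and suppose first that $\sigma_{-1}$ is interior. Let $\sigma_1\equiv Q^{\nu_1[\sigma_{-1}]}(w)$. For each $j\neq1$, the cited theorem provides $w^j$ with $Q^{\nu_j[\sigma_{-j}]}(w^j)=\sigma_j$. Then $\sigma$ is an equilibrium of the perturbed game with payoffs $u_1(a)\equiv w_{a_1}$ and $u_j(a)\equiv w^j_{a_j}$. It is therefore payoff monotone, and $\sigma_1(k)=\sigma_1(l)$.

Finally, at any $\sigma_{-1}$, almost every $x_1$ has a unique best action at $w$, and this action remains the best at all nearby profiles. By bounded convergence, $Q^{\nu_1[\sigma_{-1}]}(w)$ is continuous in $\sigma_{-1}$. The equality of its coordinates $k$ and $l$ thus extends from interior profiles to all profiles.
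\end{proof}

\end{document}
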